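\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cn}{C^{(n)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\sq}{\square_{\rightsquigarrow}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\Ult}{Ult}

\numberwithin{equation}{section}
\begin{document}

\title{The hierarchy of $C^{(n)}$-supercompact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cardinal $\kappa$ is $\Cn$-supercompact if its supercompactness is witnessed by embeddings $j$ for which $V_{j(\kappa)}$ is $\Sigma_n$-elementary in $V$. Bagaria proved that requirements of this kind produce strictly increasing hierarchies from superstrong cardinals up to rank-into-rank embeddings, but left the supercompact level open. We show that at this level there is no increase in consistency strength: any supercompact cardinal can be made $\Cn$-supercompact for all $n$ at once, with every $\beth$-fixed point of large enough cofinality as a target. We also show that the hierarchy can nevertheless be strict. Relative to one extendible cardinal, it is consistent that for every $n$ the first $\Cn$-supercompact cardinal is smaller than the first $C^{(n+1)}$-supercompact cardinal. This configuration is also compatible with Vop\v{e}nka's Principle.
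\end{abstract}
\maketitle

\section{Introduction}

An ordinal $\alpha$ belongs to the class $\Cn$ if $V_\alpha\preceq_n V$, that is, if $V_\alpha$ is a $\Sigma_n$-elementary substructure of the universe. In that case $\Sigma_{n+1}$ statements with parameters in $V_\alpha$ pass upwards from $V_\alpha$ to $V$. Each $\Cn$ is closed and unbounded, and is $\Pi_n$ definable for $n\geq1$. The members of $C^{(1)}$ are the fixed points of the $\beth$ function.

Following Bagaria \cite{B}, a cardinal $\kappa$ is \emph{$\Cn$-supercompact} if for every $\lambda>\kappa$ there is an elementary $j:V\to M$, with $M$ transitive and closed under $\lambda$-sequences, such that $\crit(j)=\kappa$ and $\lambda<j(\kappa)\in\Cn$. We call $j(\kappa)$ the \emph{target} of $j$. Similarly, $\kappa$ is \emph{$\lambda$-$\Cn$-extendible} if there is an elementary $j:V_\lambda\to V_\mu$ with $\crit(j)=\kappa$ and $\lambda<j(\kappa)\in \Cn$, and it is \emph{$\Cn$-extendible} if this holds for all $\lambda>\kappa$. We write $s_n$ for the first $\Cn$-supercompact cardinal, so $s_0$ is the first supercompact cardinal.

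The hierarchy results of \cite{B} say that the condition $j(\kappa)\in\Cn$ adds nothing for measurable and strong cardinals, whereas for superstrong, extendible, almost-huge, huge, superhuge and rank-into-rank cardinals the first cardinal of level $n\geq 1$ is never of level $n+1$. The extendible levels measure Vop\v{e}nka's Principle (VP) exactly: $VP(\Pi_{n+1})$, its restriction to $\Pi_{n+1}$ classes, holds if and only if there is a $\Cn$-extendible cardinal, and $VP(\Pi_1)$ holds if and only if there is a supercompact cardinal. The supercompact level is missing from the list. Section 5 of \cite{B} asks whether $s_n<s_{n+1}$ and whether $s_1\in C^{(3)}$, and the only consistency bound given there is a rank-into-rank embedding.

That bound has since been lowered. Tsaprounis \cite{T1} proved that $\Cn$-extendible cardinals are $\Cn$-supercompact. Poveda proved that it suffices for $\kappa$ to be supercompact and to be superstrong with targets in $\Cn$ of arbitrarily large cofinality (see \cite{P1} and \cite[\S2.1]{P2}). Such a cardinal is still a limit of supercompact cardinals. Hayut, Magidor and Poveda \cite{HMP} showed that $s_0<s_1$ is consistent. They also obtained $s_0=s_1=s_2=\cdots$, starting from a cardinal that is $\Cn$-extendible for all $n$. In \cite{P2}, large cardinals beyond VP are used to make every supercompact cardinal $C^{(1)}$-supercompact. Our first theorem reduces the consistency bound to its least possible value.

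\begin{theorem}\label{main1}
If $\kappa$ is supercompact, then some $\kappa$-c.c.\ forcing of cardinality $\kappa$ forces the following. For every $\lambda\geq\kappa$ and every $\delta\in C^{(1)}$ with $\cf(\delta)>\lambda$, there is an elementary $j:V\to M$ with $\crit(j)=\kappa$, ${}^\lambda M\subseteq M$ and $j(\kappa)=\delta$. In particular, $\kappa$ becomes $\Cn$-supercompact for every $n$.
\end{theorem}

No further members of $C^{(1)}$ above $\lambda$ could be targets, since $j(\kappa)$ is regular in $M$ and ${}^\lambda M\subseteq M$.

By \cite{HMP}, ZFC does not prove $s_n<s_{n+1}$. These inequalities do follow from Woodin's Extender Embedding Axiom, which he conjectured to hold in a canonical inner model for supercompactness (see \cite{P1,P2}). To our knowledge, however, no consistency proof was available for $s_n<s_{n+1}$ when $n\geq1$. Our second theorem supplies one.

\begin{theorem}\label{main2}
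Assume GCH. There is a class forcing which preserves cofinalities, all supercompact cardinals and all $\Cn$-extendible cardinals, and which forces, for every $n\geq1$: if $s_n$ exists, then $s_n\in C^{(n+2)}$ and $s_{n-1}<s_n$.
\end{theorem}

Thus both questions from \cite{B} quoted above are independent of ZFC, even in the presence of VP. Theorem \ref{main1} is proved in Sections \ref{secabs} and \ref{sectargets}, and Theorem \ref{main2} in Sections \ref{secfirst} and \ref{secvp}. Undefined notions are as in \cite{J} and \cite{K}, and $j[X]$ is the pointwise image of $X$.

\section{Absorbing cardinals}\label{secabs}

We begin with a form of generic supercompactness. Let $N\subseteq W$ be inner models of ZFC. A \emph{$(\kappa,\lambda)$-measure for $(N,W)$} is an ultrafilter $D\in W$ on $\mathcal P(\lambda)\cap N$ with the following properties. The ultrapower $\Ult(N,D)$, formed with functions in $N$, is well-founded; the embedding $i:N\to M$ into its transitive collapse has $\crit(i)=\kappa$ and $i(\kappa)>\lambda$; and ${}^\lambda M\cap W\subseteq M$.

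\begin{definition}
A cardinal $\kappa$ is \emph{absorbing} if for every $\lambda=\lambda^{<\kappa}\geq\kappa$, every complete Boolean algebra $\BB$ of size at most $\lambda$ that adds no bounded subsets of $\kappa$ forces that there is a $(\kappa,\lambda)$-measure for $(V,V[\dot g])$.
\end{definition}

The trivial algebra shows that absorbing cardinals are supercompact.

Recall that $(\QQ,\leq,\leq^*)$ is of \emph{Prikry type} if $\leq^*$ is contained in $\leq$ and every statement of the forcing language is decided by some $\leq^*$-extension of any given condition. It is \emph{$\alpha$-weakly closed} if $\leq^*$-decreasing sequences of length less than $\alpha$ have $\leq^*$-lower bounds. It then adds no bounded subsets of $\alpha$. The idea of the next lemma is Gitik's (see \cite[\S6]{G2}).

\begin{lemma}\label{prikry}
If $\kappa$ is supercompact, then every complete Boolean algebra $\BB$ that adds no bounded subsets of $\kappa$ is forcing equivalent to a $\kappa$-weakly closed forcing of Prikry type.
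\end{lemma}

\begin{proof}
Let $\QQ$ consist of the pairs $(b,U)$, where $b\in U$ and $U$ is an ultrafilter on $\BB$ closed under infima of fewer than $\kappa$ elements. Put $(b,U)\leq(b',U')$ if $b\leq b'$, and $(b,U)\leq^*(b',U')$ if also $U=U'$. This is $\kappa$-weakly closed and of Prikry type, and it is equivalent to $\BB$ provided that every $b\neq0$ lies in some such $U$. To see that it does, let $j:V\to M$ witness $|\BB|$-supercompactness. In $M$ the algebra $j(\BB)$ adds no bounded subsets of $j(\kappa)$, so some nonzero $c\leq j(b)$ decides every member of $j[\BB]$. Take $U=\{a:c\leq j(a)\}$.
\end{proof}

We use Gitik's Easton support iteration of Prikry type forcings (\cite[\S6.3]{G2}, \cite{GS}), through the following facts. Suppose that $\kappa$ is Mahlo, that every nontrivial stage $\alpha<\kappa$ is inaccessible with $\PP_\alpha\subseteq V_\alpha$, and that $\dot\QQ_\alpha\in V_\kappa$ names an $\alpha$-weakly closed forcing of Prikry type. Then $\PP_\kappa\subseteq V_\kappa$ is a direct limit and is $\kappa$-c.c. Moreover $\PP_\kappa$ factors as $\PP_\alpha*\dot\QQ_\alpha*\dot{\mathbb R}$, where $\dot{\mathbb R}$ is forced to be of Prikry type and $\beta$-weakly closed, $\beta$ being the next nontrivial stage after $\alpha$. The preparation below is a variant of the one in \cite{GS}.

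\begin{theorem}\label{prep}
If $\kappa$ is supercompact, then some $\kappa$-c.c.\ forcing $\PP\subseteq V_\kappa$ forces that $\kappa$ is absorbing.
\end{theorem}

\begin{proof}
Fix a Laver function $\ell:\kappa\to V_\kappa$ \cite{L}. Let $\PP$ be the iteration which forces with $\dot\QQ$ at stage $\alpha$ if $\alpha$ is inaccessible, $\ell[\alpha]\subseteq V_\alpha$, and $\ell(\alpha)=(\dot\QQ,\theta)$ for some ordinal $\theta$ and some $\PP_\alpha$-name $\dot\QQ$ for an $\alpha$-weakly closed forcing of Prikry type. All other stages are trivial. Let $G$ be generic.

In $V[G]$, take $\lambda$ and $\BB$ as in the definition, with $\BB\subseteq\lambda$. Assume that $\BB$ is equivalent to a $\kappa$-weakly closed forcing $\QQ$ of Prikry type. It suffices to treat this case: for trivial $\BB$ it shows that $\kappa$ is supercompact in $V[G]$, and then Lemma \ref{prikry} applies to every $\BB$.

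Let $g\subseteq\BB$ be generic over $V[G]$. Choose a name $\dot\QQ$ that is forced to be a $\kappa$-weakly closed forcing of Prikry type and whose value is $\QQ$. Choose $\eta>\lambda+\omega$ with $\dot\QQ\in V_\eta$, and let $\theta=|V_\eta|$. Let $j:V\to M$ witness $\theta$-supercompactness, with $j(\ell)(\kappa)=(\dot\QQ,\theta)$. Then $j(\PP)$ factors as $\PP*\dot\QQ*\dot{\mathbb R}$, and $\dot{\mathbb R}$ adds no subsets of $\theta$. Force over $V[G][g]$ to get a generic $H\subseteq\mathbb R$. Since $j$ fixes the conditions of $\PP$, it lifts to
$$j:V[G]\to M^*=M[G][g][H].$$

In $V[G]$, fix a surjection $u:\lambda\to\mathcal P_\kappa(\lambda)\times\mathcal P_\kappa(\lambda)$. Pick $a<j(\lambda)$ with $j(u)(a)=(j[\lambda],g)$, and put
$$D=\{X\in\mathcal P(\lambda)\cap V[G]:a\in j(X)\}.$$
As $j\res V_\eta\in M$, we have $D\in M^*$. Since $D$ is a subset of a set of size at most $\theta$ in $M[G]$, it follows that $D\in M[G][g]\subseteq V[G][g]$.

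The map $k([f]_D)=j(f)(a)$ embeds $\Ult(V[G],D)$ elementarily into $M^*$. So the ultrapower is well-founded. Let $i:V[G]\to M'$ be the ultrapower embedding, with $M'$ transitive. The range of $k$ contains $j[\lambda]$ and $g$, and it contains each $\xi\leq\lambda$ because $\xi=\ot(j[\lambda]\cap j(\xi))$. Hence $k$ is the identity on $\lambda+1$. It follows that $\crit(i)=\kappa$, that $i(\kappa)>\lambda$, and that $i[\lambda]$ and $g$ belong to $M'$. So $M'$ also contains every subset of $\lambda$ in $V[G]$.

Finally, let $\langle [f_\xi]_D:\xi<\lambda\rangle$ be given, with $\langle f_\xi:\xi<\lambda\rangle\in V[G][g]$. In $V[G]$, let $X$ be the set of pairs $(\xi,b)\in\lambda\times\BB$ such that $b\ne 0$ decides $\dot f_\xi$, say to be $f_{\xi,b}$. Then $X$, $g$ and $\langle i(f_{\xi,b}):(\xi,b)\in X\rangle$ are in $M'$. Therefore so is $\langle i(f_\xi):\xi<\lambda\rangle$, and evaluating at $[\mathrm{id}]_D$ gives the desired sequence.
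\end{proof}

\section{$\Cn$-supercompact cardinals with prescribed targets}\label{sectargets}

Iterated ultrapowers can move $\kappa$ to any large enough cardinal, but closure under sequences is lost at limit stages of small cofinality. We shall restore it at each such stage by adjoining the history of the iteration as a generic object, and then absorbing that object into the next ultrapower. The model for the first step is the Bukovsk\'y--Dehornoy analysis of Prikry forcing \cite{D}. Prikry type iterations were used by Gitik \cite{G1} to close iterated ultrapowers under sequences, and by Hayut and Poveda \cite{HP} to glue measures together.

An \emph{iteration} is a sequence $\vec D=\langle D_\xi:\xi<\alpha\rangle$ determining models and embeddings $j_{\xi\zeta}:N_\xi\to N_\zeta$ as follows. We have $N_0=V$; $D_\xi$ is an ultrafilter on $\mathcal P(\lambda_\xi)\cap N_\xi$ for some ordinal $\lambda_\xi$, possibly with $D_\xi\notin N_\xi$; $N_{\xi+1}=\Ult(N_\xi,D_\xi)$; and direct limits are taken at limit stages. We require $N_\xi$ to be well-founded for $\xi<\alpha$, and identify well-founded models with their transitive collapses. An iteration of limit length $\alpha$ is \emph{internal} if for each successor $\beta<\alpha$ the tail $\vec D\res[\beta,\alpha)$ belongs to $N_\beta$. After reindexing, this tail is an internal iteration in the sense of $N_\beta$, with the same models and embeddings.

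If $N$ is an inner model of ZFC and $h$ is a set of tuples of ordinals, let $N[h]$ be the union of the models $L[A,h]$, for $A\in N$ a set of ordinals. This union is almost universal and closed under the G\"odel operations, and so it is an inner model of ZFC.

We need Bukovsk\'y's theorem \cite{Bu}. Let $N\subseteq W$ be inner models of ZFC and $\sigma$ an infinite cardinal of $N$. Suppose that for each $f\in W$ from an ordinal into the ordinals there is $F\in N$ with $f(\xi)\in F(\xi)$ and $|F(\xi)|^N\leq\sigma$ for all $\xi\in\dom(f)$. Then $W$ is a generic extension of $N$ by a forcing that is $\sigma^+$-c.c.\ in $N$. Part (1) of the next lemma is Gaifman's argument, and part (2) resembles the use of Bukovsk\'y's theorem for direct limits of mice in \cite{SS}.

\begin{lemma}\label{internal}
Let $\vec D$ be an internal iteration of length $\alpha$.
\begin{enumerate}
\item $N_\alpha$ is well-founded.
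\item Suppose $h$ is a set of tuples of ordinals, $Z$ is infinite, and $(\vec D\res[\beta,\alpha),h)\in j_{0\beta}(Z)$ for all successor $\beta<\alpha$. Then $N_\alpha[h]$ is a generic extension of $N_\alpha$ by a forcing that is $j_{0\alpha}(|Z|^+)$-c.c.\ in $N_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Otherwise, let $\xi$ be the least ordinal that some internal iteration sends into the ill-founded part of its limit, and let $\vec D$ be such an iteration. For some successor $\beta$ and some $\eta<j_{0\beta}(\xi)$, the image $j_{\beta\alpha}(\eta)$ is also in the ill-founded part. The tail of $\vec D$ then contradicts the minimality of $j_{0\beta}(\xi)$ in $N_\beta$.

(2). Define $\Phi(A,\zeta,\xi,Z)$ to be the set of ordinals $\nu$ for which there is $(\vec E,h')\in Z$ such that $\vec E$ is an internal iteration, with limit embedding $i$, and the $i(\zeta)$-th element of $L[i(A),h']$ is a function sending $i(\xi)$ to $i(\nu)$. Each member of $Z$ contributes at most one $\nu$.

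Let $f\in N_\alpha[h]$ map an ordinal into the ordinals. Say $f$ is the $\zeta$-th element of $L[A,h]$, with $A\in N_\alpha$. Put $F(\xi)=\Phi^{N_\alpha}(A,\zeta,\xi,j_{0\alpha}(Z))$. Given $\xi$, choose a successor $\beta$ such that $(A,\zeta,\xi,f(\xi))=j_{\beta\alpha}(\bar A,\bar\zeta,\bar\xi,\bar\nu)$. The pair $(\vec D\res[\beta,\alpha),h)$ witnesses that $\bar\nu\in\Phi^{N_\beta}(\bar A,\bar\zeta,\bar\xi,j_{0\beta}(Z))$. Hence $f(\xi)\in F(\xi)$, and Bukovsk\'y's theorem applies.
\end{proof}

Together with Theorem \ref{prep}, the next result proves Theorem \ref{main1}.

\begin{theorem}\label{targets}
Suppose $\kappa$ is absorbing, $\lambda\geq\kappa$, $\delta\in C^{(1)}$ and $\cf(\delta)>\lambda$. Then there is an elementary $j:V\to M$ with $\crit(j)=\kappa$, ${}^\lambda M\subseteq M$ and $j(\kappa)=\delta$.
\end{theorem}

\begin{proof}
We may assume that $\lambda$ is a cardinal. Fix a well-ordering $\lhd$ of $V_\delta$. Let $\theta_0=\lambda$ and $\theta_{\alpha+1}=\beth_\omega(\theta_\alpha)$, taking suprema at limits. Since $\beth_\delta=\delta$, we have $\alpha\leq\theta_\alpha<\delta$ for all $\alpha<\delta$.

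We build an iteration of length $\delta$. Write $\kappa_\alpha=j_{0\alpha}(\kappa)$ and $\lhd_\alpha=j_{0\alpha}(\lhd)$, and for $\beta<\alpha$ put
$$a^\alpha_\beta=j_{\beta+1,\alpha}([\mathrm{id}]_{D_\beta}),\qquad x^\alpha_\beta=j_{\beta\alpha}[\lambda_\beta+1].$$
The \emph{history} at stage $\alpha$ is
$$h_\alpha=\{(\beta,a^\alpha_\beta,\xi):\beta<\alpha\ \wedge\ \xi\in x^\alpha_\beta\}.$$
We write $h_\alpha\res\beta$ for the set of its triples with first coordinate less than $\beta$. Let $W_\alpha=N_\alpha[h_\alpha]$, and let $\rho_\alpha$ be least such that $h_\alpha\subseteq\rho_\alpha^3$.

A \emph{presentation} of $h_\alpha$ is a pair $(\BB,\dot h)\in N_\alpha$ such that:
\begin{itemize}
\item in $N_\alpha$, $\BB$ is a complete Boolean algebra adding no bounded subsets of $\kappa_\alpha$, $\dot h$ names a subset of $\rho_\alpha^3$, and the values $\|y\in\dot h\|$, for $y\in\rho_\alpha^3$, completely generate $\BB$;
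\item $h_\alpha=\dot h^g$ for some $N_\alpha$-generic $g\subseteq\BB$ in $W_\alpha$.
\end{itemize}
Such a $g$ is determined by $h_\alpha$, and $N_\alpha[g]=W_\alpha$.

Let $\lambda_\alpha$ be the least $\nu\geq\max\{\lambda,\kappa_\alpha,\rho_\alpha\}$ such that, as computed in $N_\alpha$, $\nu^{<\kappa_\alpha}=\nu$ and some presentation of $h_\alpha$ has $|\BB|\leq\nu$. Take the $\lhd_\alpha$-least triple $(\BB,\dot h,\dot D)$ in which $(\BB,\dot h)$ is such a presentation and $\dot D$ is forced over $N_\alpha$ to be a $(\kappa_\alpha,\lambda_\alpha)$-measure. Set $D_\alpha=\dot D^g$. Thus $D_\alpha$ is a $(\kappa_\alpha,\lambda_\alpha)$-measure for $(N_\alpha,W_\alpha)$.

We prove the following by induction on $\alpha<\delta$.
\begin{enumerate}
\item[(a)] $N_\alpha$ is well-founded, and $h_\alpha\in N_\alpha$ unless $\alpha$ is a limit ordinal.
\item[(b)] $\lambda_\alpha$ and $D_\alpha$ exist, and $\lambda_\alpha<\theta_{\alpha+1}$.
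\item[(c)] $W_\alpha$ is closed under $\lambda$-sequences.
\end{enumerate}
As far as the construction goes, the $\kappa_\beta$ are increasing and continuous, $\crit(j_{\beta\alpha})=\kappa_\beta$, and $\beta\leq\kappa_\beta\leq\lambda_\beta<\kappa_{\beta+1}$. Also $j_{\beta\gamma}(\lambda_\beta)<\rho_\gamma\leq\lambda_\gamma$ for $\beta<\gamma$. Hence, for fixed $\alpha$,
\begin{equation}\label{top}
t(\beta):=\max x^\alpha_\beta=j_{\beta\alpha}(\lambda_\beta)\quad\text{is strictly increasing in }\beta<\alpha .
\end{equation}
Since $\beta,a_\beta^\alpha\leq t(\beta)$, we have $\rho_\alpha=\sup_{\beta<\alpha}(t(\beta)+1)$.

\medskip
\noindent\emph{Step 1: (a) and (c) at non-limit stages.} Stage $0$ is trivial. If $\alpha=\beta+1$, then $h_\alpha$ consists of $j_{\beta\alpha}[h_\beta]$ and the triples with first coordinate $\beta$. It lies in $W_\beta$ and is enumerated there in length $\lambda_\beta$. So $h_\alpha\in N_\alpha$, where it has size less than $\kappa_\alpha$, and $W_\alpha=N_\alpha$. Since $N_\alpha\subseteq W_\beta$ is closed under $\lambda_\beta$-sequences from $W_\beta$, (c) is inherited from $W_\beta$. Note also that $j_{\alpha\gamma}(h_\alpha)=h_\gamma\res\alpha$ at all later stages $\gamma$.

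\medskip
\noindent\emph{Step 2: (a) at limit stages $\alpha\leq\delta$.} Let $\beta<\alpha$ be a successor. The choice of $D_\xi$ is made inside $N_\xi[h_\xi]$, from $N_\xi$, $\kappa_\xi$, $\lhd_\xi$, $h_\xi$ and $\lambda$. For $\xi\geq\beta$, these data are computed from $\kappa_\beta,\lhd_\beta,h_\beta\in N_\beta$ and $\vec D\res[\beta,\xi)$. By induction on $\xi$, therefore, the recursion carried out in $N_\beta$ from stage $\beta$ on makes the same choices as in $V$. So the iteration is internal, and $N_\alpha$ is well-founded by Lemma \ref{internal}(1).

Moreover $h_\alpha\in N_\beta$ and $W_\alpha\subseteq N_\beta$. As $N_\beta$ and $N_\alpha$ have the same bounded subsets of $\kappa_\beta$, and $\beta$ was arbitrary,
\begin{equation}\label{nobounded}
\text{every bounded subset of $\kappa_\alpha$ in $W_\alpha$ belongs to $N_\alpha$.}
\end{equation}

\medskip
\noindent\emph{Step 3: (b).} Put $\theta=\theta_\alpha$, $\chi=(2^\theta)^+$ and $\sigma=2^\chi$. Every element of $N_\alpha$ has the form $j_{0\alpha}(f)(a^\alpha_{\beta_1},\dots,a^\alpha_{\beta_k})$ with $\dom(f)=\theta^k$. Hence $|j_{0\alpha}(\nu)|\leq\nu^\theta$ for all infinite cardinals $\nu$. In particular $\rho_\alpha\leq j_{0\alpha}(\theta)<\chi$.

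We claim that $h_\alpha$ has a presentation of size at most $j_{0\alpha}(2^\sigma)$. If $\alpha$ is not a limit, use the trivial algebra. If it is a limit, let $Z$ be the set of pairs $(\vec E,h)$, where $\vec E$ is a sequence of at most $\theta$ subsets of $\mathcal P(\theta)$, indexed by an interval contained in $\theta$, and $h\subseteq\chi^3$. Then $|Z|=\sigma$, and $j_{0\beta}(Z)$ contains all such pairs that lie in $N_\beta$. By Step 2 and Lemma \ref{internal}(2), $W_\alpha$ is a $j_{0\alpha}(\sigma^+)$-c.c.\ extension of $N_\alpha$. Take a name for $h_\alpha$ and pass to the complete subalgebra it generates. By the chain condition, this subalgebra has size at most $j_{0\alpha}(2^\sigma)$ in $N_\alpha$. By \eqref{nobounded}, some condition in the generic filter forces that no bounded subsets of $\kappa_\alpha$ are added. Restricting to that condition proves the claim.

It follows that $\lambda_\alpha$ exists and $\lambda_\alpha\leq j_{0\alpha}(2^\sigma)<(2^\sigma)^+<\theta_{\alpha+1}$. Since $\kappa_\alpha$ is absorbing in $N_\alpha$, there is a triple $(\BB,\dot h,\dot D)$ as required. It may be taken of rank less than $\delta$, so $D_\alpha$ is defined.

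\medskip
\noindent\emph{Step 4: limit stages $\alpha\leq\delta$ with $\cf(\alpha)>\lambda$.} Any $\lambda$ elements of $N_\alpha$ have preimages in a single $N_\beta$, with $\beta$ a successor. The sequence of preimages is in $N_\beta$, and $j_{\beta\alpha}$ maps it to the given sequence because $\kappa_\beta>\lambda$. So $N_\alpha$ is closed under $\lambda$-sequences. Then so is $W_\alpha$, being a model of ZFC that contains all $\lambda$-sequences of ordinals.

\medskip
\noindent\emph{Step 5: if $\alpha$ is a limit and $\cf(\alpha)\leq\lambda$, then $\cf^{W_\alpha}(\alpha)<\kappa_\alpha$.} Put $\rho=\rho_\alpha$ and $\mu=\cf^{N_\alpha}(\rho)$, and let $c\in N_\alpha$ map $\mu$ increasingly and cofinally into $\rho$. The function $t$ of \eqref{top} belongs to $W_\alpha$ and is cofinal in $\rho$. So $\cf^{W_\alpha}(\alpha)\leq\mu$, and we may assume $\mu\geq\kappa_\alpha$. Note that $\cf(\mu)=\cf(\alpha)\leq\lambda$ in $V$.

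Choose a successor $\beta_0$ with $c\in\ran(j_{\beta_0\alpha})$. For $\beta_0\leq\beta<\alpha$ let $\mu_\beta=j_{\beta\alpha}^{-1}(\mu)$. This is regular in $N_\beta$, and $\mu_\beta\geq\kappa_\beta>\lambda$.

Suppose first that $\mu=\rho$. Then $\mu_\beta>\lambda_\beta$ for all these $\beta$, so each $j_{\beta,\beta+1}$ is continuous at $\mu_\beta$. Hence $j_{\beta_0\alpha}[\mu_{\beta_0}]$ is cofinal in $\mu$, and $\cf(\mu_{\beta_0})\leq\lambda$ in $V$. This is impossible, as $N_{\beta_0}$ is closed under $\lambda$-sequences.

So $\mu<\rho$. Increasing $\beta_0$, we may assume $\mu\leq t(\beta_0)$. For $\beta\geq\beta_0$ we then have $\mu_\beta\leq\lambda_\beta$, and so $x^\alpha_\beta\cap\mu=j_{\beta\alpha}[\mu_\beta]$. This set is in $N_\alpha$, because $h_\alpha\res(\beta+1)$ is, and its order type is less than $\kappa_\alpha\leq\mu$. It is therefore bounded in $\mu$, and
$$s(\beta):=\sup c[x^\alpha_\beta\cap\mu]<\rho .$$
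The function $s$ is in $W_\alpha$. By elementarity, $s(\beta)$ bounds $\ran(j_{\beta\alpha})\cap\rho$.

In $W_\alpha$, let $\beta_{k+1}$ be the least $\beta>\beta_k$ with $t(\beta)>s(\beta_k)$, and let $\gamma=\sup_k\beta_k$. Suppose $\gamma<\alpha$. As $N_\gamma$ is a direct limit, $\lambda_\gamma\in\ran(j_{\beta_k\gamma})$ for some $k$. Then $t(\gamma)\in\ran(j_{\beta_k\alpha})\cap\rho$, so
$$t(\gamma)\leq s(\beta_k)<t(\beta_{k+1})<t(\gamma),$$
a contradiction. Thus $\gamma=\alpha$, and $\cf^{W_\alpha}(\alpha)=\omega$.

\medskip
\noindent\emph{Step 6: (c) at limit stages with $\cf(\alpha)\leq\lambda$.} We first show that for successor $\beta<\alpha$, the hull $Y=\{j_{0\beta}(f)(h_\beta):f\in V\}$ is all of $N_\beta$. It is enough to see, by induction on $\xi\leq\beta$, that $\ran(j_{\xi\beta})\subseteq Y$. Only the successor step needs an argument. If $\ran(j_{\xi\beta})\subseteq Y$ and $\xi<\beta$, then $j_{\xi\beta}(\lambda_\xi)\in Y$. By \eqref{top}, $\xi$ and $a^\beta_\xi$ are definable from this ordinal and $h_\beta$. So $a^\beta_\xi\in Y$, whence $\ran(j_{\xi+1,\beta})\subseteq Y$.

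By Step 5, $W_\alpha$ contains a sequence $\langle\beta_\eta:\eta<\tau\rangle$ of successor ordinals, cofinal in $\alpha$, with $\tau<\kappa_\alpha$. Given ordinals $\langle y_i:i<\lambda\rangle$, we can thus choose $f_i\in V$ and $\eta_i<\tau$ with
$$y_i=j_{0\alpha}(f_i)(h_\alpha\res\beta_{\eta_i}).$$
Take a successor $\beta<\alpha$ with $\kappa_\beta>\tau$. The sequence $\langle(j_{0\beta}(f_i),\eta_i):i<\lambda\rangle$ is in $N_\beta$, and $j_{\beta\alpha}$ maps it to $\langle(j_{0\alpha}(f_i),\eta_i):i<\lambda\rangle$. Hence $\langle y_i:i<\lambda\rangle\in W_\alpha$, which proves (c).

\medskip
The induction is complete. By Steps 2 and 4, $N_\delta$ is well-founded and closed under $\lambda$-sequences. Since $\alpha\leq\kappa_\alpha<\theta_{\alpha+1}<\delta$ for all $\alpha<\delta$, we have $\kappa_\delta=\delta$. So $j=j_{0\delta}$ is as required.
\end{proof}

Each $\Cn$ has members of every regular cofinality. So an absorbing cardinal is $\Cn$-supercompact for all $n$. Using \cite[Corollary 4.6]{B} for the first item, we obtain the exact consistency strength.

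\begin{corollary}
The following are equiconsistent over ZFC:
\begin{enumerate}
\item $VP(\Pi_1)$.
\item There is a supercompact cardinal.
\item There is a $C^{(1)}$-supercompact cardinal.
\item The schema asserting of one cardinal $\kappa$ that it is $\Cn$-supercompact, for every $n$.
\end{enumerate}
\end{corollary}

Observe that an absorbing cardinal $\kappa$ is the first strongly compact cardinal. Indeed, absorbing the usual forcing for $\square_\kappa$ gives $i:V\to M$ with $M\models\square_\kappa$. So $\square_\alpha$ holds for unboundedly many $\alpha<\kappa$, and by Solovay's theorem no smaller cardinal is strongly compact. Thus the configuration $s_0=s_1=s_2=\cdots$ of \cite{HMP} needs only one supercompact cardinal. We do not know whether two supercompact cardinals can always be made $C^{(1)}$-supercompact simultaneously.

\section{The first $\Cn$-supercompact cardinal}\label{secfirst}

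We turn to a combinatorial principle that separates the levels. In \cite{HMP}, squares are transferred from the target model of an embedding to $V$ in order to rule out $C^{(1)}$-supercompactness. Here partial squares will instead force the target model to resemble $V$. The idea of placing squares wherever no embedding forbids them appears in \cite{BF}.

Let $K=\{\lambda\in C^{(1)}:\cf(\lambda)=\omega\}$. For $\bar\lambda<\lambda$ in $K$, write $\bar\lambda\rightsquigarrow\lambda$ if there is an elementary $\pi:V_{\bar\lambda}\to V_\lambda$ with a critical point $\gamma$ such that $\pi(\gamma)>\bar\lambda$. Put
$$S_\lambda=\{\eta<\lambda^+:\cf(\eta)=\bar\lambda^+\text{ for some }\bar\lambda\in K\cap\lambda\text{ with }\bar\lambda\not\rightsquigarrow\lambda\}.$$
A \emph{partial square} at $\lambda$ is a sequence $\langle C_\eta:\eta\in S\rangle$, where $S\subseteq\lambda^+$ consists of limit ordinals, each $C_\eta$ is club in $\eta$ of order type at most $\lambda$, and for each limit point $\xi<\eta$ of $C_\eta$ we have $\xi\in S$ and $C_\xi=C_\eta\cap\xi$.

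\begin{definition}
$\sq$ is the statement that GCH holds and that for every $\lambda\in K$ there is a partial square at $\lambda$ whose domain contains $S_\lambda$.
\end{definition}

Consider the following property of $\kappa$, for $m\geq1$.
\begin{quote}
$(\dagger)_m$: For all $\sigma\in C^{(m)}$ above $\kappa$ and all $x\in V_\sigma$, there are $\bar\sigma\in C^{(m)}\cap\kappa$ and an elementary $e:V_{\bar\sigma}\to V_\sigma$ with $e(\crit(e))=\kappa$ and $x\in\ran(e)$.
\end{quote}
Then $(\dagger)_1$ is equivalent to supercompactness (Magidor \cite{M}), and for $n\geq1$, $(\dagger)_{n+1}$ is equivalent to $\Cn$-extendibility; see \cite[\S2]{BP} for both statements in this form.

\begin{lemma}\label{two}
Assume $\sq$. Let $\kappa$ be supercompact, let $j:V\to M$ have critical point $\kappa$, with ${}^\kappa M\subseteq M$, and let $\lambda\in K$ be above $\kappa$. For each $\xi<\kappa$ there are $\bar\lambda\in K$ with $\xi<\bar\lambda<\kappa$ and elementary embeddings
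$$e:V_{\bar\lambda}\to V_\lambda,\qquad \pi:V_{\bar\lambda}\to V^M_\lambda,$$
such that $\crit(e)>\xi$, $\pi\in M$ and $\pi(\crit(\pi))>\bar\lambda$.
\end{lemma}

\begin{proof}
The model $M$ satisfies $\sq$, and $\lambda\in K^M$. Since ${}^\omega\lambda\subseteq M$ and GCH holds in $M$, we have $(\lambda^+)^M=\lambda^+$. Let $\vec C\in M$ be a partial square at $\lambda$ whose domain contains $S_\lambda^M$. By $(\dagger)_1$, take $e:V_{\bar\sigma}\to V_\sigma$ with $\xi,\lambda,\vec C\in\ran(e)$. Then $\crit(e)>\xi$, and $\bar\lambda=e^{-1}(\lambda)$ is in $K$. The ordinal $\eta=\sup e[\bar\lambda^+]<\lambda^+$ has cofinality $\bar\lambda^+$, both in $V$ and in $M$.

Suppose $\eta\in\dom(\vec C)$. Since $e$ is continuous at ordinals of countable cofinality, $e(\zeta)$ is a limit point of $C_\eta$ for $\bar\lambda^+$ many $\zeta$. For these $\zeta$ the ordinals
$$\ot(C_\eta\cap e(\zeta))=\ot(C_{e(\zeta)})$$
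are distinct members of $\ran(e)\cap(\lambda+1)$. But that set has size $\bar\lambda$.

So $\eta\notin S^M_\lambda$. As $V_\kappa\subseteq M$, this means that $\bar\lambda\rightsquigarrow\lambda$ holds in $M$, which gives $\pi$. Finally, restrict $e$ to $V_{\bar\lambda}$.
\end{proof}

\begin{theorem}\label{dichotomy}
Assume $\sq$, and let $n\geq1$. Let $\kappa$ be supercompact, and let $j:V\to M$ have critical point $\kappa$, with ${}^\kappa M\subseteq M$ and $\delta=j(\kappa)\in C^{(1)}$. Then $V_\delta\models\mathrm{ZFC}$, and either $V_\kappa\preceq V_\delta$ or some $\alpha<\kappa$ is $\Cn$-extendible in $V_\delta$.
\end{theorem}

\begin{proof}
The cardinal $\delta$ is inaccessible in $M$ and has cofinality greater than $\kappa$ in $V$. So
$$E=\{\lambda\in K:\kappa<\lambda<\delta\ \wedge\ V_\lambda^M\preceq V^M_\delta\}$$
is stationary in $\delta$. For $\lambda\in E$ we have $V_\kappa\preceq V^M_\lambda$, because $V_\kappa\preceq V_\delta^M$. By Lemma \ref{two}, $V_\lambda$ is elementarily equivalent to $V_\lambda^M$, and so $V_\lambda\models\mathrm{ZFC}$.

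We show by induction on $m$ that $V_\lambda\preceq_m V_\delta$ for all $\lambda$ in some club $X_m\subseteq\delta$. The case $m=0$ is clear. Given $X_m$, fix $\beta<\delta$. For $\lambda\in E\cap X_m$ above $\beta$, Replacement in $V_\lambda$ gives $\beta_\lambda<\lambda$ such that every $\Sigma_{m+1}$ statement with parameters in $V_\beta$ that holds in $V_\lambda$ has a witness in $V_{\beta_\lambda}$. By pressing down, some $\beta'<\delta$ bounds $\beta_\lambda$ for cofinally many of these $\lambda$. A $\Sigma_{m+1}$ statement true in $V_\delta$ holds in $V_\lambda$ for all large $\lambda\in X_m$. So if its parameters are in $V_\beta$, it has a witness in $V_{\beta'}$. Let $X_{m+1}$ consist of the limit ordinals in $X_m$ closed under $\beta\mapsto\beta'$.

We may therefore fix $\lambda\in E$ with $V_\lambda\preceq V_\delta$. In particular $V_\delta\models\mathrm{ZFC}$. For each $\xi<\kappa$ choose $\bar\lambda_\xi$, $e_\xi$ and $\pi_\xi$ by Lemma \ref{two}, and let $\gamma_\xi=\crit(\pi_\xi)$.

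Suppose no ordinal equals $\gamma_\xi$ for $\kappa$ many $\xi$. Then each $x\in V_\kappa$ is fixed by both $e_\xi$ and $\pi_\xi$ for some $\xi$. So $x$ satisfies the same formulas in each of $V_\delta$, $V_\lambda$, $V_{\bar\lambda_\xi}$, $V^M_\lambda$ and $V_\kappa$. Thus $V_\kappa\preceq V_\delta$.

Suppose instead that $\gamma_\xi=\gamma$ for $\kappa$ many $\xi$. Fix $\zeta\in(\gamma,\kappa)$ with $V_\zeta\preceq V_\kappa$. Take any $\xi>\zeta$ with $\gamma_\xi=\gamma$, and drop the subscript $\xi$. For each $\beta<\gamma$, the ordinal $\zeta$ witnesses in $V^M_\lambda$ that $\Cn$ meets the interval $(\beta,\pi(\gamma))$. Hence in $V_{\bar\lambda}$ the ordinal $\gamma$ is a limit point of $\Cn$, and so belongs to $\Cn$. It follows that $\pi(\gamma)\in\Cn$ holds in $V^M_\lambda$, and so in $V^M_\delta$. Thus $\pi$ witnesses in $V_\delta^M$ that $\gamma$ is $\bar\lambda$-$\Cn$-extendible. The same statement then holds in $V_\kappa$.

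These $\bar\lambda$ are unbounded in $\kappa$, so $\gamma$ is $\Cn$-extendible in $V_\kappa$, and hence in $V^M_\lambda$. Since $\gamma<\pi(\gamma)$, the elementarity of $\pi$ gives some $\alpha<\gamma$ that is $\Cn$-extendible in $V_{\bar\lambda}$. As $e(\alpha)=\alpha$, this $\alpha$ is $\Cn$-extendible in $V_\lambda$, and so in $V_\delta$.
\end{proof}

Recall from \cite[\S3 and \S5]{B} that for $n\geq1$ the relation ``$\alpha$ is $\lambda$-$\Cn$-extendible'' is $\Sigma_{n+1}$, and that $\Cn$-extendibility and $\Cn$-supercompactness are $\Pi_{n+2}$ properties. Supercompactness is $\Pi_2$.

\begin{corollary}\label{strict}
Assume $\sq$, and let $n\geq1$. Every $\Cn$-supercompact cardinal either belongs to $C^{(n+2)}$ or lies above a $\Cn$-extendible cardinal. Hence, if $s_n$ exists, then $s_n\in C^{(n+2)}$ and $s_{n-1}<s_n$.
\end{corollary}

\begin{proof}
If $\kappa$ is $\Cn$-supercompact, then Theorem \ref{dichotomy} applies to a proper class of $\delta\in\Cn$.

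Suppose $V_\kappa\preceq V_\delta$ for a proper class of them. Every true $\Sigma_{n+2}$ statement with parameters in $V_\kappa$ holds in $V_\delta$ for all large $\delta\in\Cn$, and so it holds in $V_\kappa$. Applying this to $\Sigma_{n+1}$ and $\Pi_{n+1}$ statements gives $\kappa\in C^{(n+1)}$, and then $\kappa\in C^{(n+2)}$ follows.

Otherwise a single $\alpha<\kappa$ is $\Cn$-extendible in $V_\delta$ for a proper class of $\delta\in\Cn$. As $\Sigma_{n+1}$ statements pass upwards from these $V_\delta$, the cardinal $\alpha$ is $\Cn$-extendible.

Since $\Cn$-extendible cardinals are $\Cn$-supercompact \cite{T1}, the second alternative cannot hold for $s_n$. So $s_n\in C^{(n+2)}$. The existence of a $C^{(n-1)}$-supercompact cardinal is a true $\Sigma_{n+2}$ statement, and therefore it has a witness below $s_n$.
\end{proof}

\section{Vop\v{e}nka's Principle and the $\Cn$-supercompact hierarchy}\label{secvp}

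By Corollary \ref{strict}, the following result completes the proof of Theorem \ref{main2}. The forcing is not directed closed, so the general preservation theorems of \cite{BT} and \cite{BP} are not enough. From \cite{BT} we borrow the device of showing that master conditions are dense.

\begin{theorem}\label{forcing}
Assume GCH. There is a class forcing that forces $\sq$ and preserves cofinalities, supercompact cardinals and $\Cn$-extendible cardinals, for every $n\geq1$.
\end{theorem}

\begin{proof}
For $\lambda\in K$, a condition in $\SSS_\lambda$ consists of an ordinal $\tau<\lambda^+$, its \emph{height}, and a partial square at $\lambda$ whose domain $S$ satisfies $S_\lambda\cap(\tau+1)\subseteq S\subseteq\tau+1$. Conditions are ordered by end-extension. Let $\eta<\lambda^+$ be the supremum of the heights in a chain of conditions. The chain has a lower bound if $\eta$ is attained. It also has one if $\eta\notin S_\lambda$, since we may then leave $\eta$ out of the domain.

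Like the usual forcing for $\square_\lambda$, the poset $\SSS_\lambda$ is $(\lambda+1)$-strategically closed. The good player raises the height by one at successor moves, and at a limit move puts on top the club of heights of her earlier moves. Using this strategy at limits, an induction on $\tau$ shows that the conditions of height at least $\tau$ are dense, for every $\tau<\lambda^+$.

Let $\PP$ be the Easton support iteration that forces at each $\lambda\in K$ with $\SSS_\lambda$, as computed in $V[G_\lambda]$. We view conditions as partial functions whose domain is bounded below every inaccessible cardinal. The usual analysis of such iterations under GCH applies (see \cite{C}). For $\nu\in C^{(1)}$ we have $|\PP_\nu|\leq\nu^+$. For regular $\mu$, the poset $\PP_\mu$ has a dense subset of size at most $\mu$, and the rest of the iteration is $(\mu+1)$-strategically closed. Hence $\PP$ preserves ZFC, cofinalities and GCH, and so leaves $C^{(1)}$ and $K$ unchanged. For $\lambda\in C^{(1)}$, the stages from $\lambda$ on add no sequences of length less than $\lambda$. Thus $V[G]_\lambda=V[G_\lambda]_\lambda$, and for $\lambda\in K$ the set $S_\lambda$ is the same in $V[G_\lambda]$ and $V[G]$. It follows that $V[G]\models\sq$.

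We note that ``$p\Vdash\sigma\in C^{(m)}$'' is $\Pi_m$ for $m\geq1$. For $m=1$ it says $\sigma\in C^{(1)}$. For the other cases, observe that $\PP$ is $\Delta_2$ definable, as $V_\beta$ computes $\PP_\alpha$ correctly whenever $\alpha<\beta\in C^{(1)}$. A $\Pi_2$ statement is true if and only if it holds in all sufficiently large $V_\alpha$ with $\alpha\in C^{(1)}$, equivalently in all such $V_\alpha$ containing its parameters. Whether $p$ forces it to hold in $V[G]_\alpha$ is computed correctly in every large $V_\beta$ with $\beta\in C^{(1)}$. So forcing a $\Pi_2$ statement is $\Pi_2$. If $\psi$ is $\Pi_m$, then $p\Vdash\forall x\,\neg\psi(x)$ says that no $q\leq p$ forces $\psi(\dot x)$ for any $\dot x$. By induction, forcing a $\Pi_m$ statement is $\Pi_m$ for all $m\geq2$.

Suppose now that $\kappa$ satisfies $(\dagger)_m$. We show that it still does in $V[G]$. Let $p$ force that $\sigma>\kappa$ is in $C^{(m)}$ and that $\dot x\in V[G]_\sigma$, where $\dot x$ is a $\PP_\sigma$-name. Choose $\theta\in C^{(1)}$ above $\sigma$ with $p\in\PP_\theta$. Choose $\Theta\in C^{(m)}$ such that $V_\Theta$ contains $\PP_\theta$ and $\dot x$ and satisfies a large finite fragment of ZFC. By $(\dagger)_m$ there are $\bar\Theta\in C^{(m)}\cap\kappa$ and $e:V_{\bar\Theta}\to V_\Theta$, with critical point $\bar\kappa$, such that $e(\bar\kappa)=\kappa$ and
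$$e(\bar p,\bar\sigma,\bar\theta)=(p,\sigma,\theta),\qquad \dot x\in\ran(e).$$
Then $e(\PP_\nu)=\PP_{e(\nu)}$ for $\nu\leq\bar\theta$. By the previous paragraph, $\bar p\Vdash\bar\sigma\in C^{(m)}$.

We construct $q\in\PP_\theta$ with $q\res\kappa=\bar p$. Its domain above $\kappa$ is
$$B=\bigcup\{\dom(e(r)):r\in\PP_{\bar\theta}\}\setminus\kappa .$$
This is a legitimate support, because $|\PP_{\bar\theta}|<\kappa$. By recursion on $\lambda\in[\kappa,\theta]$ we arrange that
\begin{equation}\label{master}
r\cup q\res[\kappa,\lambda)\leq e(r)\res\lambda\quad\text{for all }r\leq\bar p\text{ in }\PP_{\bar\theta}.
\end{equation}
This holds for $\lambda=\kappa$, since $e(r)\res\kappa=r\res\bar\kappa$, and it persists through limits.

Let $\lambda\in B$, and let $G_\lambda$ be generic with $q\res\lambda\in G_\lambda$. By \eqref{master}, $e(r)\res\lambda\in G_\lambda$ for every $r\in G_{\bar\theta}$. So
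$$F=\{e(r)(\lambda)^{G_\lambda}:r\in G_{\bar\theta}\}$$
is a directed subset of $\SSS_\lambda$, hence a chain, of size less than $\kappa$. (Missing coordinates are read as trivial.) We claim that $F$ has a lower bound. Letting $q(\lambda)$ name one then gives \eqref{master} at $\lambda+1$.

Let $\eta$ be the supremum of the heights in $F$. We may assume that it is not attained, and we must show that $\eta\notin S_\lambda$. Let $\nu\leq\bar\theta$ be least with $e(\nu)\geq\lambda$.

\smallskip
\emph{Case 1: $e(\nu)=\lambda$.} Then $\nu\in K$ and $\bar\kappa<\nu<\bar\theta$. Since $e[G_\nu]\subseteq G_\lambda$, we may lift $e$ in $V[G_\lambda]$ to an embedding $V_{\bar\Theta}[G_\nu]\to V_\Theta[G_\lambda]$. Its restriction to $V[G_\lambda]_\nu$ witnesses $\nu\rightsquigarrow\lambda$. Now $F$ is the pointwise image of the generic filter on $\SSS_\nu$, so $\eta=\sup e[\nu^+]$ has cofinality $\nu^+$. Hence $\eta\notin S_\lambda$.

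\smallskip
\emph{Case 2: $e(\nu)>\lambda$.} Then $e$ is discontinuous at $\nu$, so $\cf(\nu)>\omega$ and $\nu\notin K$. Also $K\cap\nu$ is unbounded in $\nu$, because $\lambda\in K\cap e(\nu)$ lies above $e[\nu]$. So $\nu\in C^{(1)}$. As $e(r)(\lambda)$ depends only on $r\res\nu$, we have $\cf(\eta)\leq|\PP_\nu|\leq\nu^+$.

Let $\mu<\nu$ be regular, and let $\langle r_i:i<\mu\rangle$ be a sequence in $G_\nu$. This sequence belongs to $V[G_\mu]$, where the quotient $\PP_\nu/G_\mu$ is $(\mu+1)$-strategically closed. So densely many conditions of the quotient either extend or are incompatible with $r_i\res[\mu,\nu)$, for each $i$. Hence there are $r\in G_\nu$ and $u_i\in G_\mu$ such that
$$u_i\cup r\res[\mu,\nu)\leq r_i\quad\text{for all }i<\mu.$$
The conditions on the left are in $G_\nu$. Since $e(\mu)<\lambda$, their images under $e$ all have $e(r)(\lambda)$ as $\lambda$-th coordinate. So $e(r)(\lambda)^{G_\lambda}\in F$ extends every $e(r_i)(\lambda)^{G_\lambda}$, and therefore $\cf(\eta)>\mu$.

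Thus $\cf(\eta)$ is $\nu$ or $\nu^+$. Neither is the successor of a member of $K$, so again $\eta\notin S_\lambda$.

\smallskip
This completes the construction of $q$. Taking $r=\bar p$ in \eqref{master} gives $q\leq p$. If $q\in G$, then $e[G_{\bar\theta}]\subseteq G_\theta$, so $e$ lifts to $V_{\bar\Theta}[G_{\bar\theta}]\to V_\Theta[G_\theta]$. The lift restricts to an elementary embedding $V[G]_{\bar\sigma}\to V[G]_\sigma$ that sends its critical point to $\kappa$ and has $\dot x^G$ in its range. Since $\bar p\in G$, we have $\bar\sigma\in C^{(m)}$ in $V[G]$. By density, $(\dagger)_m$ holds for $\kappa$ in $V[G]$.
\end{proof}

It remains to see that all the $s_n$ can exist in such a model. Let $e_n$ denote the first $\Cn$-extendible cardinal.

\begin{corollary}\label{final}
$ $
\begin{enumerate}
\item If ZFC is consistent with an extendible cardinal, then it is consistent that all the $s_n$ exist, that $s_n\in C^{(n+2)}$, and that $s_0<s_1<s_2<\cdots$.
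\item If ZFC $+$ VP is consistent, then so is ZFC $+$ VP together with
$$s_0<s_1<e_1<s_2<e_2<s_3<\cdots .$$
\end{enumerate}
\end{corollary}

\begin{proof}
GCH can be forced while preserving all $\Cn$-extendible cardinals (\cite{T2}; see also \cite{BP}). Extendible cardinals are the $C^{(1)}$-extendible ones, and VP holds if and only if there is a $\Cn$-extendible cardinal for every $n$ \cite[Corollary 4.15]{B}. So by Theorem \ref{forcing} we may assume $\sq$ in both parts.

(1). Let $\kappa$ be extendible, and let $k:V_{\kappa+1}\to V_{\Omega+1}$ be elementary with critical point $\kappa$. Then $\Omega$ is inaccessible, and $V_\Omega$ satisfies ZFC $+$ $\sq$ $+$ ``$\kappa$ is supercompact''. The cardinal $\kappa$ is superstrong with target $\Omega$ \cite[26.11]{K}. Since $\Omega$ is inaccessible, $\kappa$ is superstrong with club many targets below $\Omega$, by a result of Tsaprounis (see \cite[\S2.1]{P2}). So in $V_\Omega$ it has targets in $\Cn$ of arbitrarily large cofinality, for every $n$. By the theorem of Poveda quoted in the Introduction, $\kappa$ is $\Cn$-supercompact in $V_\Omega$ for every $n$. Now apply Corollary \ref{strict} in $V_\Omega$.

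(2). Every $\Cn$-extendible cardinal is a limit of $\Cn$-supercompact cardinals (see \cite[\S2.1]{P2}). So all the $s_n$ exist, and $s_n<e_n$ for $n\geq1$. By Corollary \ref{strict}, $s_0<s_1$ and $s_{n+1}\in C^{(n+3)}$. The existence of a $\Cn$-extendible cardinal is a $\Sigma_{n+3}$ statement, so $e_n<s_{n+1}$.
\end{proof}

We do not know the exact consistency strength of the strict hierarchy in Corollary \ref{final}(1).

\begin{thebibliography}{99}

\bibitem{B} Bagaria, J. (2012). $C^{(n)}$-cardinals. \textit{Archive for Mathematical Logic} \textbf{51}, 213--240. arXiv:1908.09664.

\bibitem{BP} Bagaria, J. and Poveda, A. (2023). More on the preservation of large cardinals under class forcing. \textit{Journal of Symbolic Logic} \textbf{88}, 290--323.

\bibitem{BT} Brooke-Taylor, A. D. (2011). Indestructibility of Vop\v{e}nka's Principle. \textit{Archive for Mathematical Logic} \textbf{50}, 515--529.

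\bibitem{BF} Brooke-Taylor, A. D. and Friedman, S.-D. (2013). Subcompact cardinals, squares, and stationary reflection. \textit{Israel Journal of Mathematics} \textbf{197}, 453--473.

\bibitem{Bu} Bukovsk\'y, L. (1973). Characterization of generic extensions of models of set theory. \textit{Fundamenta Mathematicae} \textbf{83}, 35--46.

\bibitem{C} Cummings, J. (2010). Iterated forcing and elementary embeddings. In \textit{Handbook of Set Theory}, Springer, 775--883.

\bibitem{D} Dehornoy, P. (1978). Iterated ultrapowers and Prikry forcing. \textit{Annals of Mathematical Logic} \textbf{15}, 109--160.

\bibitem{G1} Gitik, M. (1989). The negation of the singular cardinal hypothesis from $o(\kappa)=\kappa^{++}$. \textit{Annals of Pure and Applied Logic} \textbf{43}, 209--234.

\bibitem{G2} Gitik, M. (2010). Prikry-type forcings. In \textit{Handbook of Set Theory}, Springer, 1351--1447.

\bibitem{GS} Gitik, M. and Shelah, S. (1989). On certain indestructibility of strong cardinals and a question of Hajnal and Shelah. \textit{Archive for Mathematical Logic} \textbf{28}, 35--42.

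\bibitem{HMP} Hayut, Y., Magidor, M. and Poveda, A. (2022). Identity crisis between supercompactness and Vop\v{e}nka's Principle. \textit{Journal of Symbolic Logic} \textbf{87}, 626--648.

\bibitem{HP} Hayut, Y. and Poveda, A. (2022). The gluing property. arXiv:2212.03333.

\bibitem{J} Jech, T. (2003). \textit{Set Theory}, third edition. Springer.

\bibitem{K} Kanamori, A. (1994). \textit{The Higher Infinite}. Springer.

\bibitem{L} Laver, R. (1978). Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing. \textit{Israel Journal of Mathematics} \textbf{29}, 385--388.

\bibitem{M} Magidor, M. (1971). On the role of supercompact and extendible cardinals in logic. \textit{Israel Journal of Mathematics} \textbf{10}, 147--157.

\bibitem{P1} Poveda, A. (2020). \textit{Contributions to the Theory of Large Cardinals through the Method of Forcing}. Doctoral dissertation, Universitat de Barcelona.

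\bibitem{P2} Poveda, A. (2024). Axiom $\mathcal A$ and supercompactness. arXiv:2406.12776.

\bibitem{SS} Sargsyan, G. and Schindler, R. (2018). Varsovian models I. \textit{Journal of Symbolic Logic} \textbf{83}, 496--528.

\bibitem{T1} Tsaprounis, K. (2014). Elementary chains and $C^{(n)}$-cardinals. \textit{Archive for Mathematical Logic} \textbf{53}, 89--118.

\bibitem{T2} Tsaprounis, K. (2018). On $C^{(n)}$-extendible cardinals. \textit{Journal of Symbolic Logic} \textbf{83}, 1112--1131.

\end{thebibliography}
\end{document}
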